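# Limit theory for the Poisson–Voronoi approximation of an arbitrary Borel set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the volume, surface area, skeleton measures and face numbers of the Poisson–Voronoi approximation of any Borel set have variances comparable to one nonlocal perimeter, uniformly in the set and the intensity. They satisfy a Berry–Esseen bound with no assumption on the boundary. The variances, rescaled to surface order, converge to positive multiples of a weighted De Giorgi perimeter, whether this is finite or not. We also prove a central limit theorem for the volume of the symmetric difference. These results extend theorems of Thäle and Yukich and settle a conjecture of Reitzner, Spodarev and Zaporozhets.

## 1. Main results

The Poisson–Voronoi approximation reconstructs a set from the knowledge of which points of a random sample belong to it. Let $d\ge2$ and let the window $W$ be $\mathbb R^d$ or a convex body, such as the unit cube. Let $\kappa:W\to[\kappa_-,\kappa_+]\subset(0,\infty)$ be measurable. For $\lambda\ge1$ let $\mathcal P_\lambda$ be a Poisson process on $W$ with intensity $\lambda\kappa(x)\,dx$, and let $v(x)\subset W$ be the Voronoi cell of $x\in\mathcal P_\lambda$. Write $|\cdot|$ for Lebesgue measure. Throughout, $A\subset W$ is a Borel set with $0<|A|<|W|$, and
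$$\mathrm{PV}_\lambda(A):=\bigcup_{x\in\mathcal P_\lambda\cap A}v(x).$$

We study $V_\lambda:=|\mathrm{PV}_\lambda(A)|$ and $M_\lambda:=|A\triangle \mathrm{PV}_\lambda(A)|$. For $0\le\ell\le d-1$ we also study the number $f^{(\ell)}_\lambda$ and the total $\mathcal H^\ell$-measure $H^{(\ell)}_\lambda$ of the $\ell$-faces of the mosaic lying in the boundary of $\mathrm{PV}_\lambda(A)$. Each face is counted once, and only the interior $W^\circ$ is taken into account. Thus $H^{(d-1)}_\lambda$ is the surface area and $H^{(0)}_\lambda=f^{(0)}_\lambda$. If $\mathcal P_\lambda$ is empty, we put $V_\lambda=|A|$ and let the other statistics vanish.

Convex sets were treated in [6, 15] and smooth sets in [18]. Thäle and Yukich [16] obtained mean and variance asymptotics for *admissible* sets. These are regular closed compact sets which, among other requirements, are touched by balls from both sides at almost every boundary point. They proved variance lower bounds when $\kappa\equiv1$ and $\partial A$ contains a $C^2$ piece, and conjectured that the smoothness condition can be relaxed. Berry–Esseen bounds without logarithmic factors appear in [9]; they require $\partial A$ to have finite upper Minkowski content and the variance to be of surface order. For sets of finite perimeter, [14] gives the asymptotics of $\mathbb EM_\lambda$ and upper bounds on the variances of $V_\lambda$ and $M_\lambda$, and conjectures central limit theorems for both.

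We remove all assumptions on the boundary. The governing quantity is the nonlocal perimeter
$$I_\lambda(A):=\lambda^2\int_A\int_{W\setminus A}\mathbf 1\{\|u-u'\|\le\lambda^{-1/d}\}\,du'\,du .$$
With $\Phi$ the standard normal distribution function, put
$$d_K(X):=\sup_{t\in\mathbb R}\big|\mathbb P\big(X-\mathbb EX\le t\sqrt{\operatorname{Var}X}\big)-\Phi(t)\big|.$$

**Theorem 1.1.** *Let $0\le k\le d-1$, let $a=(a_0,\dots,a_d)\neq0$, and put*
$$F_\lambda:=a_0f_\lambda^{(k)}+\sum_{\ell=1}^{d-1}a_\ell\lambda^{\ell/d}H^{(\ell)}_\lambda+a_d\lambda(V_\lambda-|A|).\tag{1.1}$$
*There are $c,C\in(0,\infty)$, depending only on $d,W,\kappa_\pm$ and $a$, such that for all $A$ and all $\lambda\ge1$,*
$$cI_\lambda(A)\le\operatorname{Var}F_\lambda\le CI_\lambda(A)$$
*and*
$$d_K(F_\lambda)\le C\min\Big\{I_\lambda(A)^{-1/2},\ \big(\lambda\min\{|A|,|W\setminus A|\}\big)^{-(d-1)/(2d)}\Big\}.$$
*For face numbers the rate is optimal for every set: $d_K(f^{(k)}_\lambda)\ge c\min\{1,I_\lambda(A)^{-1/2}\}$.*

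Let $\operatorname{Per}(A)\in(0,\infty]$ be the De Giorgi perimeter of $A$ in $W^\circ$. If it is finite, let $\partial^*A\subset W^\circ$ be the reduced boundary and put
$$\operatorname{Per}_{\kappa,\gamma}(A):=\int_{\partial^*A}\kappa^{(d-1-\gamma)/d}\,d\mathcal H^{d-1}.\tag{1.2}$$
Otherwise put $\operatorname{Per}_{\kappa,\gamma}(A):=\infty$.

**Theorem 1.2.** *Let $\kappa$ be continuous. Let $T_\lambda$ be $V_\lambda$, $H_\lambda^{(\ell)}$ or $f_\lambda^{(\ell)}$, and let $\gamma$ be $d$, $\ell$ or $0$, respectively. There is $\sigma_T^2\in(0,\infty)$, depending only on $d$ and the statistic, such that for every $A$,*
$$\lim_{\lambda\to\infty}\lambda^{-(d-1-2\gamma)/d}\operatorname{Var}T_\lambda=\sigma_T^2\operatorname{Per}_{\kappa,2\gamma}(A).\tag{1.3}$$
*For $H_\lambda^{(\ell)}$ and $f_\lambda^{(\ell)}$ there is likewise $\mu_T\in(0,\infty)$ such that*
$$\lim_{\lambda\to\infty}\lambda^{-(d-1-\gamma)/d}\,\mathbb ET_\lambda=\mu_T\operatorname{Per}_{\kappa,\gamma}(A).\tag{1.4}$$
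*If $\operatorname{Per}(A)<\infty$, then $\mathbb EV_\lambda-|A|=o(\lambda^{-1/d})$. Moreover, the $d+1$ rescaled statistics in (1.1), centred and divided by $\lambda^{(d-1)/(2d)}$, converge jointly in distribution to a nondegenerate Gaussian vector.*

In particular, each of these variances is of surface order if and only if $A$ has finite perimeter. We next turn to the symmetric difference.

**Theorem 1.3.**

(a) *For every $A$ we have $d_K(M_\lambda)=O(\lambda^{-(d-1)/d}I_\lambda(A)^{1/2})=o(1)$.*

(b) *If $\operatorname{Per}(A)<\infty$, then $d_K(M_\lambda)=O(\lambda^{-(d-1)/(2d)})$. If also $\kappa$ is continuous, then (1.3) and (1.4) hold for $M_\lambda$ with $\gamma=d$ and positive constants $\sigma_M^2,\mu_M$.*

(c) *Let $W=\mathbb R^d$ and $\kappa\equiv1$. There is a set $A$ of finite volume and perimeter for which*
$$\lambda^{(d+1)/(2d)}\big(M_\lambda-\mu_M\operatorname{Per}(A)\lambda^{-1/d}\big)\to-\infty\quad\text{in probability.}$$

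**Remarks.**

(i) *The conjecture in [14, Remark 2.2].* Let $W=\mathbb R^d$, $\kappa\equiv1$ and $\operatorname{Per}(A)<\infty$. Then $\mathbb EV_\lambda=|A|$ by [14], so
$$\lambda^{(d+1)/(2d)}(V_\lambda-|A|)\xrightarrow{d}N(0,\sigma_V^2\operatorname{Per}(A)).$$
This is the first half of the conjecture. The second half is the analogous statement for $M_\lambda$, centred at $\mu_M\operatorname{Per}(A)\lambda^{-1/d}$. By Theorem 1.3 it is false as stated, in every dimension $d\ge2$, and true when $M_\lambda$ is centred at its mean.

(ii) *Comparison with [16].* Theorem 1.2 extends Theorems 1.1–1.3 there and corrects two points. First, doubling $\kappa$ has the same effect as doubling $\lambda$. The weight (1.2) respects this, whereas the weights printed in [16] do not. Second, the constant $c_1$ in the volume bias, stated there to be positive, is zero.

(iii) *Related work.* Consistency of $V_\lambda$ for arbitrary Borel sets goes back to [13]. For binomial input, [8, 10] prove normal approximation of the volume for certain fractal sets, under Minkowski content bounds and a thickness condition at the boundary. For $W=\mathbb R^d$ and $\kappa\equiv1$, $V_\lambda$ is a linear statistic of a stationary random measure, and its variance limit is related to the formula of [4, 5]; compare [2] for hyperuniform point processes. The face statistics are not linear in $\mathbf 1_A$.

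(iv) *Scope.* We do not treat binomial input, nor the zones and iterated approximations of [16]. Optimality of the rate is claimed only for face numbers.

Section 2 states two general theorems, which are proved in Section 3. Section 4 deduces Theorems 1.1–1.3 from them and from the lower bounds established in Section 5.

## 2. Framework and general theorems

We write $\chi=\mathbf 1_A$ and call $\chi(x)$ the *colour* of $x$. Balls $B(x,r)$ are closed. Constants $c,C$ may change from line to line. They do not depend on $A$ or $\lambda$ unless this is indicated.

### Perimeter and nonlocal perimeter

For a convex set $U\subset W$ put
$$J_U(A,r):=\frac12\int_U\int_U\mathbf 1\{\|u-u'\|\le r\}\,|\chi(u)-\chi(u')|\,du'\,du ,$$
so that $I_\lambda(A)=\lambda^2J_W(A,\lambda^{-1/d})$.

Suppose that $\operatorname{Per}(A)<\infty$. We use De Giorgi's structure theorem [1, Theorem 3.59] in the following form. The perimeter measure $\nu=|D\chi|$ on $W^\circ$ is the restriction of $\mathcal H^{d-1}$ to $\partial^*A$. Let $x\in\partial^*A$ have outer normal $n(x)$, and put $H_x=\{w:\langle w,n(x)\rangle\le0\}$. Then, as $h\downarrow0$,
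$$h^{-1}(A-x)\to H_x\ \text{ in }L^1_{\rm loc},\qquad h^{1-d}\nu(x+h\,\cdot)\to\mathcal H^{d-1}|_{\partial H_x}\ \text{ vaguely}.\tag{2.1}$$
As $\nu$ is finite, it follows that $\sup_{r>0}r^{1-d}\nu(B(x,r))<\infty$. For open convex $U\subset W$ we also have the standard bound $\int_{U\cap(U-w)}|\chi(u+w)-\chi(u)|\,du\le\|w\|\,\nu(U)$. Hence
$$J_U(A,r)\le Cr^{d+1}\nu(U).\tag{2.2}$$

The next lemma collects elementary facts; (d) is a crude form of the result of [4, 5].

**Lemma 1.**

(a) *$J_U(A,nr)\le n^{d+1}J_U(A,r)$ for all $n\in\mathbb N$.*

(b) *$I_\lambda(A)>0$. If $t:=\lambda\min\{|A|,|W\setminus A|\}\ge1$, then $I_\lambda(A)\ge ct^{(d-1)/d}$.*

(c) *$I_\lambda(A)=o(\lambda)$.*

(d) *$I_\lambda(A)\le C\lambda^{(d-1)/d}\operatorname{Per}(A)$ and $\liminf_{\lambda\to\infty}\lambda^{-(d-1)/d}I_\lambda(A)\ge c\operatorname{Per}(A)$.*

*Proof.* (a) By convexity and the triangle inequality, $\int_{U\cap(U-w)}|\chi(u+w)-\chi(u)|\,du$ grows by a factor of at most $n$ when $w$ is replaced by $nw$. Integrate over $\|w\|\le r$.

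(b) By symmetry assume $|A|\le|W\setminus A|$. By convexity, for $r=C|A|^{1/d}$ we have $|W\cap B(u,r)|\ge2|A|$ for all $u\in W$. Hence $J_W(A,r)\ge|A|^2$. Part (a) with $n=\lceil r\lambda^{1/d}\rceil$ gives $I_\lambda(A)\ge n^{-d-1}t^2$, and $n\le Ct^{1/d}$ if $t\ge1$.

(c) This follows from the continuity of translations in $L^1$.

(d) The upper bound is (2.2). Let $\chi_h$ be a mollification of $\chi$ at scale $h=\lambda^{-1/d}$. If $B(u,h)\subset W$, then $\|\nabla\chi_h(u)\|\le Ch^{-d-1}\int_{B(u,h)}|\chi(u')-\chi(u)|\,du'$. Integrate in $u$ and use the lower semicontinuity of the total variation. ∎

### Admissible functionals

A *configuration* is a locally finite set $\omega\subset W$ with bounded Voronoi cells, in which any $d+1$ or fewer points are affinely independent. Our Poisson processes, with up to two distinct points added, are almost surely configurations. Let $v(z,\omega)$ be the cell of $z$ in $\omega\cup\{z\}$, and put
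$$R(z,\omega):=\sup\{\|u-z\|:u\in v(z,\omega)\}.$$
Adding points to $\omega$ does not increase $R$.

A *score* is a measurable function $g(z,\omega)=g(z,\omega;A,W)$ that is invariant under rigid motions. We call it *admissible* if there are constants $K,q$ such that the following hold whenever $r\ge1$ and $R(z,\omega)<r$. Here $B=B(z,2r)$.

- **(A1)** The value of $g$ is unchanged when $\omega$, $A$ and $W$ are modified outside $B$.
- **(A2)** $|g|\le K(r+\#(\omega\cap B))^q\,Y_r$, where
$$Y_r:=\sum_{y\in\omega\cap B}|\chi(y)-\chi(z)|+\int_{W\cap B}|\chi(u)-\chi(z)|\,du .$$
- **(A3)** If $A'$ gives the same colours as $A$ to $z$ and to the points of $\omega\cap B$, then $|g(z,\omega;A,W)-g(z,\omega;A',W)|\le K|(A\triangle A')\cap B|$.

A functional $F(\omega)=\sum_{x\in\omega}\xi(x,\omega\setminus\{x\})$ is *admissible* if both $\xi$ and $D_zF(\omega):=F(\omega\cup\{z\})-F(\omega)$ are admissible scores. The difference is taken term by term, so it also makes sense when $A$ is a half-space. Admissible functionals form a vector space. We put
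$$F_\lambda:=F(\lambda^{1/d}\mathcal P_\lambda;\lambda^{1/d}A,\lambda^{1/d}W).$$

### General theorems

**Theorem 2.1.** *If $F$ is admissible, then $\operatorname{Var}F_\lambda\le CI_\lambda(A)$. If the variance is positive, then*
$$d_K(F_\lambda)\le C\,\frac{I_\lambda(A)^{1/2}}{\operatorname{Var}F_\lambda}.$$

For a Poisson process $\eta$ and $t\in[0,1]$, form $\eta^t$ by keeping each point with probability $t$ and adding an independent Poisson process with $1-t$ times the intensity. Then $\eta^t$ has the law of $\eta$. Let $\eta_\tau$ be homogeneous on $\mathbb R^d$ with intensity $\tau$. With all scores evaluated for the half-space $\{w:w_d\le0\}$ in the window $\mathbb R^d$, define
$$\mu_F(\tau):=\tau\int_{\mathbb R}\mathbb E\,\xi(se_d,\eta_\tau)\,ds,$$
$$\sigma_{F,G}(\tau):=\tau\int_{\mathbb R}\int_0^1\mathbb E\big[D_{se_d}F(\eta_\tau)\,D_{se_d}G(\eta_\tau^t)\big]\,dt\,ds .$$
These integrals converge absolutely by Lemma 2 below.

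**Theorem 2.2.** *Let $F,G$ be admissible, let $\kappa$ be continuous and let $\operatorname{Per}(A)<\infty$. Then*
$$\lambda^{-(d-1)/d}\,\mathbb EF_\lambda\to\int_{\partial^*A}\mu_F(\kappa(x))\,\mathcal H^{d-1}(dx),$$
$$\lambda^{-(d-1)/d}\operatorname{Cov}(F_\lambda,G_\lambda)\to\int_{\partial^*A}\sigma_{F,G}(\kappa(x))\,\mathcal H^{d-1}(dx).$$

If the score $\xi$ is homogeneous of order $\gamma$ under dilations, the substitution $s\mapsto\tau^{-1/d}s$ gives
$$\mu_F(\tau)=\tau^{(d-1-\gamma)/d}\mu_F(1),\qquad\sigma_{F,F}(\tau)=\tau^{(d-1-2\gamma)/d}\sigma_{F,F}(1).\tag{2.3}$$

## 3. Proofs of Theorems 2.1 and 2.2

Until the end of the proof of Theorem 2.1 we dilate space by $\lambda^{1/d}$ and keep the names $A,W,\chi$. Then $\eta=\lambda^{1/d}\mathcal P_\lambda$ has density between $\kappa_-$ and $\kappa_+$, and $I:=I_\lambda(A)$ becomes $J_W(A,1)$. Put
$$m(z):=\int_We^{-\|u-z\|}|\chi(u)-\chi(z)|\,du\le C .$$
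Lemma 1(a) gives
$$\int_Wm(z)\,dz\le\int_W\int_We^{-\|u-z\|/4}|\chi(u)-\chi(z)|\,du\,dz\le CI.\tag{3.1}$$

The point of the next lemma is that every moment is bounded by the first power of $m$. The proof applies to any Borel set, including a half-space.

**Lemma 2.** *Let $g$ be an admissible score and $p\ge1$. For distinct $z,z'\in W$,*
$$\mathbb E|g(z,\eta)|^p\le Cm(z),$$
$$\mathbb E|g(z,\eta\cup\{z'\})-g(z,\eta)|^p\le Ce^{-\|z-z'\|}\big(m(z)+|\chi(z)-\chi(z')|\big).$$

*Proof.* Write $R=R(z,\eta)$. If $R\ge s$, then by convexity the cell of $z$ contains a point $u$ with $\|u-z\|=s$. The interior of $B(u,s)$ then contains no point of $\eta$, and $s\le\operatorname{diam}W$. Cover $W\cap\partial B(z,s)$ by at most $5^d$ balls of radius $s/2$ centred in $W$. One of them has no point of $\eta$ in its interior, and each meets $W$ in volume at least $cs^d$. Therefore
$$\mathbb P(R\ge s)\le Ce^{-cs^d}.\tag{3.2}$$

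Let $r\in\mathbb N$ and $N_r=\#(\eta\cap B(z,2r))$. On the event $\{r-1\le R<r\}$, condition (A2) applies to both $\eta$ and $\eta\cup\{z'\}$. Since $Y_r\le C(r+N_r)^d$, it gives, with $q'=p(q+d)$,
$$|g(z,\eta)|^p\le C(r+N_r)^{q'}Y_r,$$
$$|g(z,\eta\cup\{z'\})|^p\le C(r+N_r)^{q'}\big(Y_r+|\chi(z)-\chi(z')|\big).$$
By (A1), the two scores agree on this event if $\|z-z'\|>2r$.

By (3.2) and the Cauchy–Schwarz inequality,
$$\theta_r:=\mathbb E\big[\mathbf 1\{R\ge r-1\}(r+1+N_r)^{q'}\big]\le Ce^{-cr^d}.$$
The Mecke formula and the monotonicity of $R$ yield
$$\mathbb E\big[\mathbf 1\{R\ge r-1\}(r+N_r)^{q'}Y_r\big]\le(1+\kappa_+)\,\theta_r\int_{W\cap B(z,2r)}|\chi(u)-\chi(z)|\,du\le C\theta_re^{2r}m(z).$$
Sum over $r\ge1$ for the first assertion and over $r\ge\|z-z'\|/2$ for the second, using $d\ge2$. ∎

*Proof of Theorem 2.1.* The Mecke formula, Lemma 2 and (3.1) show that the sum defining $F=F_\lambda$ converges absolutely and is integrable. The Poincaré inequality for integrable functionals [12, Section 18.3] gives $F\in L^2$ and
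$$\operatorname{Var}F\le\kappa_+\int_W\mathbb E(D_zF)^2\,dz\le CI.$$

We use Trauthwein's refinement [17, Theorem 3.4, with $p=2$] of the second-order Poincaré inequality of [11]. Let $F\in L^2$ be a functional of a Poisson process with intensity measure $\Lambda$, with $\int\mathbb E(D_xF)^2\,\Lambda(dx)<\infty$. Put $\alpha_x=\|D_xF\|_{L^4}$ and $\beta_{xy}=\|D_xD_yF\|_{L^4}$. Then $d_K(F)\le C\sqrt\Sigma/\operatorname{Var}F$ with an absolute constant $C$, where
$$\begin{aligned}\Sigma={}&\int\Big(\int\alpha_y\beta_{xy}\,\Lambda(dy)\Big)^2\Lambda(dx)+\int\Big(\int\beta_{xy}^2\,\Lambda(dy)\Big)^2\Lambda(dx)+\int\alpha_x^4\,\Lambda(dx)\\&+\iint\big(\beta_{xy}^4+\beta_{xy}^2\alpha_x^2+\beta_{xy}\alpha_x\alpha_y^2\big)\,\Lambda(dx)\,\Lambda(dy).\end{aligned}$$

Put $k_{xy}=e^{-\|x-y\|/4}$ and $s_{xy}=(m(x)+m(y)+|\chi(x)-\chi(y)|)^{1/4}$. Lemma 2 gives $\alpha_x,\alpha_y\le Cs_{xy}$ and $\beta_{xy}\le Ck_{xy}s_{xy}$. The inner integrals in the first two terms are thus at most $C\int_W k_{xy}s_{xy}^2\,dy$. By Cauchy–Schwarz, the square of this is at most $C\int_W k_{xy}s_{xy}^4\,dy$. Hence (3.1) gives
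$$\Sigma\le C\int_Wm(x)\,dx+C\int_W\int_Wk_{xy}s_{xy}^4\,dx\,dy\le CI.\qquad∎$$

We return to the original coordinates and write $h=\lambda^{-1/d}$. The following blow-up lemma takes the place of the Steiner-type formula used in [16].

**Lemma 3.** *Let $\operatorname{Per}(A)<\infty$. Let $\phi_h:\mathbb R^d\to\mathbb R$ be measurable, vanish outside $W$, and satisfy*
$$|\phi_h(z)|\le Ch^{-d}\int_We^{-\|u-z\|/h}|\chi(u)-\chi(z)|\,du.\tag{3.3}$$
*Suppose that for each $x\in\partial^*A$ there is $\psi_x\in L^1(\mathbb R)$ such that $\phi_h(x+hw)\to\psi_x(\langle w,n(x)\rangle)$ in $L^1_{\rm loc}(dw)$ as $h\downarrow0$. Then*
$$\lim_{h\downarrow0}\frac1h\int\phi_h(z)\,dz=\int_{\partial^*A}\int_{\mathbb R}\psi_x(s)\,ds\,\mathcal H^{d-1}(dx).$$

*Proof.* Let $\bar\phi_h(z)$ be the average of $\phi_h$ over $B(z,h)$. Put $\rho(w)=e^{-\|w\|/2}$ and
$$Q_h(z):=h^{1-d}\int\rho\Big(\frac{z-x}h\Big)\nu(dx)>0.$$
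Let $U_j$ be the interior of $W\cap B(z,jh)$. By (3.3) and (2.2),
$$|\bar\phi_h(z)|\le Ch^{-2d}\sum_{j\ge1}e^{-j}J_{U_j}(A,2jh)\le Ch^{1-d}\sum_{j\ge1}j^{d+1}e^{-j}\nu(U_j)\le CQ_h(z).$$
Fubini's theorem gives
$$\frac1h\int\phi_h=\frac1h\int\frac{\bar\phi_h}{Q_h}\,Q_h=\int\int\frac{\bar\phi_h(x+hw)}{Q_h(x+hw)}\,\rho(w)\,dw\,\nu(dx).\tag{3.4}$$

Fix $x\in\partial^*A$ and $w$, and put $s=\langle w,n(x)\rangle$. By (2.1) and the growth bound following it,
$$Q_h(x+hw)\to Q(s):=\int_{\partial H_x}\rho(w-y)\,\mathcal H^{d-1}(dy).$$
Also $\bar\phi_h(x+hw)\to\bar\psi_x(s)$, where $\bar\psi_x$ is the convolution of $\psi_x$ with the one-dimensional marginal of the uniform law on $B(0,1)$.

The integrand in (3.4) is bounded by $C\rho(w)$ and $\nu$ is finite, so dominated convergence applies. The integral of $\rho$ over the hyperplane $\{\langle w,n(x)\rangle=s\}$ is $Q(s)$. The limiting inner integral is therefore $\int\bar\psi_x(s)\,ds=\int\psi_x(s)\,ds$. ∎

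*Proof of Theorem 2.2.* The covariance identity [12, Theorem 20.2] states that, for square integrable $F,G$ with square integrable differences,
$$\operatorname{Cov}(F,G)=\int\int_0^1\mathbb E[D_zF(\eta)D_zG(\eta^t)]\,dt\,\Lambda(dz).$$
Thus $\lambda^{-(d-1)/d}\operatorname{Cov}(F_\lambda,G_\lambda)=h^{-1}\int\phi_h$, where for $z\in W$,
$$\phi_h(z):=\kappa(z)\int_0^1\mathbb E\big[D_{z/h}F(\eta)\,D_{z/h}G(\eta^t)\big]\,dt .$$
Lemma 2 and Cauchy–Schwarz give (3.3).

Fix $x\in\partial^*A$, put $\tau=\kappa(x)$, and move the origin to $x$. After dilation by $1/h$, the window exhausts $\mathbb R^d$, the density converges locally uniformly to $\tau$, and the set $A^h=h^{-1}(A-x)$ converges to $H_x$ in $L^1_{\rm loc}$.

Fix $L,r\ge1$. Couple $(\eta,\eta^t)$ with $(\eta_\tau,\eta_\tau^t)$ so that, with probability $1-o(1)$ uniformly in $t$, the pairs agree in $B(0,L+2r)$ and have no point of $A^h\triangle H_x$ there. Let $w\in B(0,L)\setminus(A^h\triangle H_x)$. Suppose that the coupling succeeds and that $R(w,\eta_\tau)$ and $R(w,\eta^t_\tau)$ are less than $r$. Then (A1) and (A3) show that $D_wF$ and $D_wG$ differ from their half-space counterparts by $o(1)$.

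The remaining event has probability at most $o(1)+Ce^{-cr^d}$, by (3.2), and all the scores have bounded fourth moments. Let $h\downarrow0$ and then $r\to\infty$. We find that, uniformly over these $w$, $\phi_h(x+hw)$ approaches the integrand of $\sigma_{F,G}(\tau)$, including the factor $\tau$, at $s=\langle w,n(x)\rangle$. The excluded set of $w$ has measure $o(1)$ and $\phi_h$ is bounded, so convergence holds in $L^1_{\rm loc}$. Lemma 3 gives the covariance limit.

For the mean, use the Mecke formula and repeat the argument with $\phi_h(z)=\kappa(z)\,\mathbb E\xi(z/h,\eta)$. ∎

## 4. Proofs of Theorems 1.1–1.3

**Lemma 4.** *The statistics $V_\lambda-|A|$, $M_\lambda$, $H^{(\ell)}_\lambda$ and $f^{(\ell)}_\lambda$ arise from admissible functionals, homogeneous of orders $d$, $d$, $\ell$ and $0$.*

*Proof.* For $\sigma\subset\omega$ with $\#\sigma=d-\ell+1$, let $G(\sigma)$ be the convex set of those $u\in W^\circ$ for which every point of $\sigma$ is a nearest point of $\omega$. Call $\sigma$ *mixed* if it contains both colours. Almost surely, the $\ell$-faces that we count are the nonempty sets $G(\sigma)$ with $\sigma$ mixed. The score of $z$ for a face statistic is the contribution of the mixed sets containing $z$, divided by $d-\ell+1$. The scores for the two volume statistics are
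$$\int_{v(z,\omega)}(\chi(z)-\chi(u))\,du\qquad\text{and}\qquad\int_{v(z,\omega)}|\chi(z)-\chi(u)|\,du .$$
Invariance and homogeneity are clear.

Suppose that $R=R(z,\omega)<r$, and put $Z=v(z,\omega)$ and $B=B(z,2r)$. The cell $Z$ is determined by $\omega\cap B$ and $W\cap B$, and inserting $z$ changes the mosaic only in $Z$. Let $u\in Z$ and let $y$ be a nearest point of $\omega$ to $u$. The segment $[u,y]$ lies in the old cell of $y$ and contains a point equidistant from $y$ and $z$. That point belongs to $Z$, so $\|y-z\|\le2R$.

By local finiteness, the old and new mosaics in a neighbourhood of $Z$ are therefore determined by the data in $B$. As faces are convex, this also determines which old faces disappear. This proves (A1) for all the scores and their differences.

At most $(1+\#(\omega\cap B))^{d+1}$ faces are affected, each by at most $Cr^d$. None is mixed if all points of $\omega\cap B$ have the colour of $z$. This proves (A2) for the face statistics, and (A3) is trivial for them.

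Finally, let $\hat\chi(u)$ be the colour of the point of $\omega$ nearest to $u$, with $\hat\chi=\chi$ if $\omega$ is empty. The differences of the two volume statistics are
$$\int_Z(\chi(z)-\hat\chi)\qquad\text{and}\qquad\int_Z\big(|\chi(z)-\chi|-|\hat\chi-\chi|\big).$$
Both are bounded in modulus by $\int_Z|\chi(z)-\hat\chi|\le Cr^dY_r$. Condition (A3), and (A2) for the scores themselves, can be read off from the formulas. ∎

The following proposition is proved in Section 5.

**Proposition 4.1.**

(a) *The variable $F_\lambda$ in (1.1) satisfies $\operatorname{Var}F_\lambda\ge cI_\lambda(A)$.*

(b) *The means of $\lambda^{\ell/d}H_\lambda^{(\ell)}$ and $f_\lambda^{(\ell)}$ are at least $cI_\lambda(A)$.*

(c) *For every $A$, $\liminf_{\lambda\to\infty}\lambda^{-(d-1)/d}\operatorname{Var}(\lambda M_\lambda)>0$.*

*Proof of Theorem 1.1.* Theorem 2.1 and Proposition 4.1(a) give the variance bounds and $d_K(F_\lambda)\le CI_\lambda(A)^{-1/2}$. The other upper bound follows from Lemma 1(b), and is trivial when $t<1$ there.

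The distribution function of the integer-valued variable $f^{(k)}_\lambda$ is constant on a half-open unit interval containing its mean. On that interval, the normal distribution function with the same mean and variance increases by at least $c\min\{1,(\operatorname{Var}f_\lambda^{(k)})^{-1/2}\}$. This gives the lower bound. ∎

*Proof of Theorem 1.2.* If $\operatorname{Per}(A)<\infty$, the limits follow from Theorem 2.2 and (2.3). The constants are positive by Proposition 4.1 and Lemma 1(b). If $\operatorname{Per}(A)=\infty$, the limits are infinite by Proposition 4.1 and Lemma 1(d).

Reflection in the boundary of the half-space changes the sign of the score of $V_\lambda-|A|$. Hence its constant $\mu_F(\tau)$ is zero, and $\mathbb EV_\lambda-|A|=o(\lambda^{-1/d})$.

For finite perimeter, the rescaled covariance matrix converges by Theorem 2.2. Its limit is positive definite by Proposition 4.1(a), applied to each $a\ne0$. Joint convergence follows from Theorem 1.1 and the Cramér–Wold device. ∎

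*Proof of Theorem 1.3.* Theorem 2.1 and Proposition 4.1(c) give the bound in (a). By Lemma 1(c) it is $o(\lambda^{1/d-1/2})$, hence $o(1)$. Part (b) follows from Lemma 1(d), Theorem 2.2, (2.3) and Proposition 4.1(c). Here $\mu_M>0$ because the score is nonnegative and not almost surely zero.

For (c), write $h=\lambda^{-1/d}$. The Mecke formula gives
$$\mathbb EM_\lambda(A)=\lambda\int e^{-\lambda|B(0,\|w\|)|}\,|A\triangle(A+w)|\,dw .$$
For a ball $B$, the quantity $|B\triangle(B+w)|$ is at most $2|B|$. It is also at most its first-order approximation at $w=0$. Consequently
$$\mathbb EM_\lambda(B)\le\min\{2|B|,\ \mu_Mh\operatorname{Per}(B)\}.$$

Let $A$ be the union of the disjoint balls $B_j=B(10je_1,r_j)$, $j\ge2$, where $r_j^{d-1}=1/(j\log^2j)$. It has finite volume, and $\operatorname{Per}(A)=\sum_j\operatorname{Per}(B_j)<\infty$. The integral formula shows that $\mathbb EM_\lambda(A)\le\sum_j\mathbb EM_\lambda(B_j)$. If $r_j\le c'h$ with $c'$ small, then $2|B_j|\le\frac12\mu_Mh\operatorname{Per}(B_j)$. Therefore, for large $\lambda$,
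$$\mu_Mh\operatorname{Per}(A)-\mathbb EM_\lambda(A)\ge ch\sum_{j:\,r_j\le c'h}r_j^{d-1}\ge\frac{c\lambda^{-1/d}}{\log\lambda}.$$
The standard deviation of $M_\lambda$ is $O(\lambda^{-(d+1)/(2d)})$, which is of smaller order since $d\ge2$. ∎

## 5. Variance lower bounds

As in [3, 16], we exhibit local configurations that force fluctuations. Since $A$ is arbitrary, we cannot prescribe where either colour occurs. We therefore use a configuration that needs only one point of one colour and an arbitrarily small cluster of the other.

We again dilate space by $\lambda^{1/d}$ and keep the names $A$ and $W$. For $w\in W$ put $B_w=W\cap B(w,1)$. These convex sets have inradius bounded below, uniformly in $w$ and $\lambda$. So there is a fixed open spherical sector $\Gamma$, with apex $0$, such that for every $x_0\in B_w$ some rigid motion takes $0$ to $x_0$ and $\Gamma$ into $B_w$.

### Truncating a vertex

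Let $y_0$ lie in the interior of the simplex with vertices $x,y_1,\dots,y_d$. In the mosaic of $\mathbb R^d$ generated by these $d+2$ points, the cell $T$ of $y_0$ is a simplex. Let $T_0$ be the facet it shares with the cell of $x$.

Before $y_0$ is inserted, the cell of $x$ is a simplicial cone. Its apex $o$ is the circumcentre of $x,y_1,\dots,y_d$, which lies in the interior of $T$. Inserting $y_0$ cuts the simplex $\Delta=\operatorname{conv}(T_0\cup\{o\})$ off this cone.

Suppose that $y_0,\dots,y_d$ have one colour and $x$ has the other. The mixed faces are then exactly the proper faces of the cell of $x$. Inserting $y_0$ changes $f^{(k)}$ by
$$\Psi_0:=\binom d{k+1}-\mathbf 1\{k=0\}>0,$$
and it changes $H^{(\ell)}$, for $1\le\ell\le d-1$, by
$$\Psi_\ell:=\sum_{G\text{ an $\ell$-face of }T_0}\mathcal H^\ell(G)-\sum_{G\ni o\text{ an $\ell$-face of }\Delta}\mathcal H^\ell(G).$$
It changes the volume by $\pm\Psi_d$, where $\Psi_d:=|\Delta|$. It changes the volume of the symmetric difference by $\pm(|\Delta\cap A|-|\Delta\setminus A|)$.

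Fix $a\neq0$. Call a tuple $(x,y_0,\dots,y_d)\in\mathbb R^d\times\Gamma^{d+1}$ of the above kind *good* if $T\subset\Gamma$ and both numbers
$$\Psi_\pm:=\sum_{j<d}a_j\Psi_j\pm a_d\Psi_d$$
are nonzero. The good tuples form an open set, on which all the $\Psi_j$ are continuous.

**Lemma 5.** *Every nonempty open set $O\subset\Gamma$ contains points $y_0,\dots,y_d$ such that $(0,y_0,\dots,y_d)$ is good.*

*Proof.* Put $e=e_d$. Let $p_1,\dots,p_d$ be unit vectors forming a regular simplex in $e^\perp$ centred at $0$. For $b,\delta\in(0,1)$ consider the model
$$x=0,\qquad y_0=(2-\delta b)e,\qquad y_i=2e+\delta p_i\quad(1\le i\le d).$$
The cell $T$ is given by
$$\langle u,e\rangle\ge1-\delta b/2,\qquad\langle u-2e,\,p_i+be\rangle\le\delta(1-b^2)/2\quad(1\le i\le d).$$
So $T_0$ is a regular simplex with centre $(1-\delta b/2)e$ and inradius $b+\delta/2$. The remaining vertex of $T$ is $(2+\delta(1-b^2)/(2b))e$, and $o=(1+\delta^2/4)e$. In particular, $T$ shrinks to the segment $[e,2e]$ as $\delta\to0$ and then $b\to0$.

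For fixed $b$ and small $\delta$, all the $\Psi_j$ are nonzero. This is clear for $j=0$ and $j=d$. We have $\Psi_{d-1}<0$, because a facet of a simplex has smaller area than the other facets together.

Let $1\le\ell\le d-2$. As $\delta\to0$, the point $o$ approaches the centre of $T_0$. In a regular simplex with $d$ vertices and edge length $\sqrt2$, the distance from the span of an $(\ell-1)$-face to another vertex is $\sqrt{1+1/\ell}$. The distance from that span to the centre is $\sqrt{1/\ell-1/d}$. The ratio of the two sums defining $\Psi_\ell$ therefore tends to
$$\frac{\binom d{\ell+1}\sqrt{1+1/\ell}}{\binom d\ell\sqrt{1/\ell-1/d}}=\sqrt{\frac{d(d-\ell)}{\ell+1}}>1 .$$

Choose a closed ball $O'\subset O$ of positive radius. For $p\in O'$, map the model by a similarity that fixes $0$ and takes $2e$ to $p$. The segments $[p/2,p]$, $p\in O'$, form a compact subset of $\Gamma$. Choosing $b$ and then $\delta$ small, we thus ensure that $T\subset\Gamma$ and $y_0,\dots,y_d\in O$ for every $p\in O'$.

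The similarity multiplies $\Psi_j$ by $(\|p\|/2)^j$. Hence $\Psi_+$ and $\Psi_-$ are nonzero polynomials in $\|p\|$. Choose $p$ so as to avoid their roots. ∎

### Monochromatic clusters

**Lemma 6.** *There are $\varepsilon,c>0$ and a compact set $\mathcal K$ of good tuples with the following property. For every Borel colouring of $\Gamma$ with two colours, there are sets $E_0,\dots,E_d\subset\Gamma$, all of one colour and each of volume at least $c$, such that*
$$B(0,\varepsilon)\times E_0\times\dots\times E_d\subset\mathcal K .$$

*Proof.* By Lemma 5 and openness, there are $\varepsilon>0$ and closed balls $O_0,\dots,O_d\subset\Gamma$ such that $B(0,\varepsilon)\times\prod_iO_i$ consists of good tuples. Apply Lemma 5 again inside each $O_i$. After decreasing $\varepsilon$, we obtain closed balls $O_{i0},\dots,O_{id}\subset O_i$ such that $B(0,\varepsilon)\times\prod_jO_{ij}$ consists of good tuples. Let $\mathcal K$ be the union of these $d+2$ products.

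Suppose that for some $i$ the first colour fills at least half of each of $O_{i0},\dots,O_{id}$. Then let $E_j$ be the part of $O_{ij}$ of that colour. Otherwise, for every $i$ the second colour fills at least half of some $O_{ij}$, and we let $E_i$ be that part. ∎

On $\mathcal K$, the numbers $|\Psi_\pm|$ and $|\Delta|$, and the measures of the skeletons of $T_0$, are bounded below by a constant $c_0>0$. The sets $E_i$ are disjoint, because the points of a good tuple are distinct.

### Proof of Proposition 4.1

Put
$$\beta(w):=\min\{|B_w\cap A|,|B_w\setminus A|\},\qquad U_w:=W\cap B(w,4).$$
We first show that $F=F_\lambda$ from (1.1) satisfies
$$\operatorname{Var}\mathbb E[F\mid\eta\cap U_w]\ge c\beta(w),\qquad w\in W.\tag{5.1}$$

By Lemma 1(a),
$$c\beta(w)\le|B_w\cap A|\,|B_w\setminus A|=J_{B_w}(A,2)\le CJ_{B_w}(A,\varepsilon/2).$$
Cover $B_w$ by boundedly many balls of radius $\varepsilon/2$ centred in $B_w$. Two points of $B_w$ at distance at most $\varepsilon/2$ lie in one of the concentric balls of radius $\varepsilon$. Hence there is $x_0\in B_w$ such that both colours have volume at least $c\beta(w)$ in $B_w\cap B(x_0,\varepsilon)$.

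Place $\Gamma$ in $B_w$ with apex $x_0$, and take $E_0,\dots,E_d$ from Lemma 6. Let $E_*$ be the part of $B_w\cap B(x_0,\varepsilon)$ having the opposite colour. Let $\mathcal E$ be the event that $\eta\cap(U_w\setminus E_0)$ consists of exactly one point in each of $E_*,E_1,\dots,E_d$ and nothing else. Then
$$\mathbb P(\mathcal E)\ge c|E_*|\ge c\beta(w).$$

On $\mathcal E$, these $d+1$ points and any $y_0\in E_0$ form a tuple in $\mathcal K$. The tuple and its simplex $T$ lie in $B_w$, so points outside $U_w$ do not affect the mosaic near $T$. Adding $y_0$ to $\eta\setminus E_0$ therefore changes $F$ by $\Psi_+$ or $\Psi_-$, whatever the configuration outside $U_w$. It changes $\mathbb E[F\mid\eta\cap U_w]$ by the same amount.

The set $\eta\cap E_0$ is empty with probability at least $c$, and is a singleton with probability at least $c$. Now use the identity $\operatorname{Var}X=\frac12\mathbb E(X-X')^2$, where $X'$ is an independent copy of $X$. It shows that, on $\mathcal E$, the conditional variance of $\mathbb E[F\mid\eta\cap U_w]$ given $\eta\cap(U_w\setminus E_0)$ is at least $c$. This proves (5.1).

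*Part (a).* For $w$ in a translate of $9\mathbb Z^d$, the sets $U_w$ are disjoint. The variables $\mathbb E[F\mid\eta\cap U_w]-\mathbb EF$ are then projections of $F$ onto mutually orthogonal subspaces. Apply Bessel's inequality and average over the translates to get
$$\operatorname{Var}F\ge c\int_W\beta(w)\,dw.\tag{5.2}$$
We have $\beta(w)\ge cJ_{B_w}(A,1/2)$. A pair $u,u'\in W$ with $\|u-u'\|\le1/2$ lies in $B_w$ for all $w\in W\cap B(u,1/2)$, a set of volume at least $c$. By Lemma 1(a),
$$\int_W\beta(w)\,dw\ge cJ_W(A,1/2)\ge cJ_W(A,1)=cI_\lambda(A).$$

*Part (b).* Suppose that $\mathcal E$ occurs and that $\eta\cap E_0=\{y_0\}$. All faces of $T_0$ are then mixed, so the score of $y_0$ is at least $c$. The scores are nonnegative, so the expected sum of the scores over $\eta\cap B_w$ is at least $c\beta(w)$. Integrate over $w$.

*Part (c).* Use the construction with $a=(0,\dots,0,1)$. Fix $\tau>0$ such that $\tau\le c_0/4$ and $2\tau\le|B_w|$ for all $w$ and $\lambda$. If $\beta(w)\le\tau$, then
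$$\big||\Delta\cap A|-|\Delta\setminus A|\big|\ge c_0/2,$$
because $\Delta\subset B_w$. So (5.1) holds for $\lambda M_\lambda$ at such $w$. As in (5.2),
$$\operatorname{Var}(\lambda M_\lambda)\ge c\int_W\beta(w)\mathbf 1\{\beta(w)\le\tau\}\,dw.\tag{5.3}$$

The function $g(w)=|B_w\setminus A|$ is Lipschitz, with a constant $L$ depending only on $d$. It equals $\beta(w)$ wherever $g(w)\le\tau$. Put $A'=\{w\in W:g(w)<\tau/2\}$. This set has finite volume, since $|B_w\cap A|\ge\tau$ on $A'$.

Apply Lebesgue's density theorem to the original, undilated set. It shows that $|A'|$ and $|W\setminus A'|$ are at least $c_A\lambda$ for large $\lambda$, where $c_A>0$ may depend on $A$. Lemma 1(a) and (b) then give
$$J_W\big(A',\tau/(4L)\big)\ge c_A\lambda^{(d-1)/d}.$$
Both points of any pair counted on the left satisfy $\tau/4\le g\le\tau$. The set $\{\tau/4\le\beta\le\tau\}$ therefore has volume at least $c_A\lambda^{(d-1)/d}$, after decreasing $c_A$. Together with (5.3), this completes the proof. ∎
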